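# A short proof of Bobiński's theorem on regular modules over canonical algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bobiński determined the canonical algebras whose module varieties are complete intersections, or are normal, for every regular dimension vector. We give a short proof, in any characteristic. The defining equations are linear in one arrow of each arm. Transposing this linear system separates the arms, and the threshold $\sum 1/(m_i-1)=2n-5$ then comes from two applications of the Cauchy–Schwarz inequality.

## 1. Introduction

Let $k$ be an algebraically closed field. Fix $n\ge 3$, integers $m_1,\dots,m_n\ge 2$, and distinct nonzero $\lambda_3,\dots,\lambda_n\in k$. The quiver of the canonical algebra $\Lambda$ consists of $n$ arms
$$\alpha=(i,0)\leftarrow(i,1)\leftarrow\cdots\leftarrow(i,m_i)=\omega .$$
For a dimension vector $\mathbf d$, let $\mathbb A(\mathbf d)$ be the affine space of tuples of matrices $M_{ij}\colon k^{d_{ij}}\to k^{d_{i,j-1}}$. Put $A_i=M_{i1}\cdots M_{im_i}$. The relations of $\Lambda$,
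$$A_i=A_1+\lambda_iA_2\qquad(3\le i\le n),$$
define the module scheme $\mathcal X(\mathbf d)\subset\mathbb A(\mathbf d)$. Its reduction $X(\mathbf d)$ is the module variety. By Krull's theorem, every irreducible component has dimension at least
$$a(\mathbf d)=\dim\mathbb A(\mathbf d)-(n-2)d_\alpha d_\omega .$$

A module is *regular* if each indecomposable summand $N$ satisfies $\dim N_\alpha=\dim N_\omega$. Let $\mathbf R$ be the set of dimension vectors of regular modules, and let $\mathbf h=(1,\dots,1)$. Then $\mathbf R'=\mathbf h+\mathbf R$ is the set of dimension vectors of regular modules with a summand of dimension vector $\mathbf h$. A vector is *sincere* if it has no zero entry. Put
$$\delta=\sum_{i=1}^n\frac1{m_i-1}-(2n-5).$$

**Theorem A** (Bobiński [B, Theorems 1.3–1.5]).

1. $X(\mathbf d)$ is a complete intersection for all $\mathbf d\in\mathbf R$ if and only if $\delta\ge0$. The same holds if $\mathbf d$ ranges over the sincere vectors in $\mathbf R$, or over $\mathbf R'$.
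2. $X(\mathbf d)$ is normal for all $\mathbf d\in\mathbf R$ if and only if $\delta>0$.
3. $X(\mathbf d)$ is normal for all sincere $\mathbf d\in\mathbf R$ if and only if $\delta>0$ or $(m_1,\dots,m_n)=(2,2,2,2,2)$.
4. $X(\mathbf d)$ is normal for all $\mathbf d\in\mathbf R'$ if and only if $\delta\ge0$.

**Theorem B** (Bobiński [B, Theorems 1.1–1.2]). Let $\mathbf d\in\mathbf R$. Then $X(\mathbf d)$ is a complete intersection if and only if $\dim X(\mathbf d)=a(\mathbf d)$. It is normal if and only if it is irreducible.

### Previous work

Bobiński and Skowroński [BSk] treated tame canonical algebras, and Barot and Schröer [BS] treated some wild cases. Later, Bobiński and Zwara [BZ] proved that the closure of the set of periodic modules is regular in codimension one, for all concealed canonical algebras.

The only proof of Theorem A that I know is the original one. It reduces the theorem to an inequality for the Euler form on pairs of dimension vectors. That inequality is proved in [B, §5] by a seven-case Lagrange multiplier analysis for $n=3$, three further computations for $n=4,5$, and an induction using four reduction lemmas.

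### What is new

The theorems are Bobiński's. The contribution here is a simpler proof of all of them, using no result of [B].

* We estimate the dimension of the *transposed* linear system (§3). One short computation (Proposition 4) then covers all types with $\delta\ge0$ and all regular dimension vectors. It replaces the optimization and all the reduction lemmas.
* Reducedness and normality follow from one observation: a certain differential is surjective, block by block (Lemma 7). We need no description of the nonregular dimension vectors, no dimension formula for strata, and no computation of a kernel as in [B, §4.7].

Several ingredients have precedents. The transposition is the fibre count behind the symmetry of geometric rank [KMZ, §3]. Lemma 2 is an elementary bound for a codimension computed exactly in [LR]. The covering by direct sums and the map $\Phi$ in §6 come from [B, §4], and a similar map is studied at a split module in [BZ, §3]. We prove what we need of each.

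## 2. Background and coordinates

Besides basic algebraic geometry, we use two groups of standard facts.

**Modules** (Ringel [R, 3.7]). The algebra $\Lambda$ has global dimension $2$, and the following hold.

* **(R1)** The monoid $\mathbf R$ is generated by the unit vectors $\mathbf e_{ij}$ for $0<j<m_i$ and the vectors $\mathbf f_i=\mathbf h-\sum_{0<j<m_i}\mathbf e_{ij}$.
* **(R2)** Every module is isomorphic to some $P\oplus Q$ with $\operatorname{pd}P\le1$, $\operatorname{id}Q\le1$ and $\operatorname{Ext}^1(P,Q)=0$, where either $P=0$ or $\dim P_\alpha>\dim P_\omega$.

**Tangent spaces** (Voigt [V], Bongartz [Bo]; see also [BZ, §§1–2]). For modules $P,Q$, let $Z^1(Q,P)$ be the vector space of tuples $E$ such that $\left(\begin{smallmatrix}P&E\\0&Q\end{smallmatrix}\right)$ satisfies the relations.

* **(T1)** $\operatorname{Ext}^1(Q,P)$ is the quotient of $Z^1(Q,P)$ by the coboundaries $hQ-Ph$, where $h$ is a tuple of linear maps $Q_x\to P_x$. In particular, its vanishing is an open condition on $(P,Q)$.
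* **(T2)** The tangent space to $\mathcal X(\mathbf d)$ at $M$ is $Z^1(M,M)$, which has dimension $a(\mathbf d)+\dim\operatorname{Ext}^2(M,M)$. Hence $\mathcal X(\mathbf d)$ is smooth at $M$ if $\operatorname{Ext}^2(M,M)=0$.

Facts (R2), (T1) and (T2) are used only in §6.

### Numerical data

Put $v_i=1-\frac1{m_i-1}$. Then $v_i=0$ or $\frac12\le v_i<1$, and
$$\delta=5-n-\sum_i v_i. \tag{1}$$
For $\mathbf d\in\mathbf R$, write
$$d=d_\alpha=d_\omega,\qquad w_i=\min_{0\le j\le m_i}d_{ij},\qquad p=d-\sum_i(d-w_i).$$
The function $p=\sum w_i-(n-1)d$ is superadditive in $\mathbf d$. It vanishes on the generators in (R1) and equals $1$ at $\mathbf h$. Therefore
$$p\ge0\ \text{ on }\mathbf R,\qquad p\ge1\ \text{ on }\mathbf R'. \tag{2}$$

### A symmetric form of the relations

The relations say that each entry of $(A_1,\dots,A_n)$ lies in a fixed plane in $k^n$. Any two coordinates are linearly independent on this plane. After rescaling one arrow in each arm, we may assume that the plane contains $(1,\dots,1)$. A second basis vector $(\mu_1,\dots,\mu_n)$ then has distinct entries. The relations now say that
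$$A_i=S+\mu_iT\qquad(1\le i\le n)$$
for some matrices $S,T$. Necessarily $T=(A_1-A_2)/(\mu_1-\mu_2)$. In this form we may renumber the arms freely.

For $\mathbf d\in\mathbf R$, define
$$\mathcal B=\Big\{(B_1,\dots,B_n)\in\operatorname{Mat}_{d\times d}(k)^n:\ \sum B_i=\sum\mu_iB_i=0\Big\}.$$
This space has dimension $(n-2)d^2$, and the equations of $\mathcal X(\mathbf d)$ are
$$\sum_i\operatorname{tr}(A_iB_i)=0\qquad(B\in\mathcal B). \tag{3}$$

## 3. Transposing the equations

Fix $\mathbf d\in\mathbf R$ and write $X=X(\mathbf d)$ and $a=a(\mathbf d)$. Let $Y$ be the affine space of the matrices $M_{ij}$ with $j\ge2$. For $y\in Y$, put $C_i=M_{i2}\cdots M_{im_i}$, so that $A_i=M_{i1}C_i$. Define
$$Z=\{(y,B)\in Y\times\mathcal B:\ B\ne0,\ C_iB_i=0\text{ for all }i\},\qquad \varepsilon(\mathbf d)=\dim Z-\dim Y,$$
with $\dim\varnothing=-\infty$. The advantage of $Z$ is that, for fixed $B$, its equations on different arms involve disjoint sets of variables.

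**Lemma 1.** The variety $X$ has a component of dimension $a$, and it has a point where $\det T\neq0$. Moreover,
$$\dim X=a\iff\varepsilon(\mathbf d)\le0,\qquad X\text{ is irreducible}\iff\varepsilon(\mathbf d)<0 .$$

*Proof.* For fixed $y$, (3) is a linear system in the matrices $M_{i1}$. The equation indexed by $B$ is trivial exactly when $B$ lies in
$$\mathcal B_y=\{B\in\mathcal B: C_iB_i=0\text{ for all }i\}.$$
So over the locally closed set $Y_s=\{y:\dim\mathcal B_y=s\}$, the projection $X\to Y$ is a vector bundle of rank $a-\dim Y+s$. For $s\ge1$, the fibres of $Z\to Y$ over $Y_s$ have dimension $s$. Hence the closed subset $D\subset X$ lying over $Y\setminus Y_0$ satisfies
$$\dim D=a+\varepsilon(\mathbf d).$$

Next we find a point outside $D$. Take $T=I$, and let $S$ be diagonal with $-\mu_i$ occurring at least $d-w_i$ times for each $i$. This is possible because $p\ge0$. Then $A_i=S+\mu_iI$ has rank at most $w_i$, so it factors along the $i$th arm. This gives a point of $X$ with $\det T\ne0$. Let $y$ be its image in $Y$. If $B\in\mathcal B_y$, then $A_iB_i=0$, so the images of the $B_i$ lie in distinct eigenspaces of $S$. Since $\sum B_i=0$, we get $B=0$.

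Thus $Y_0$ is open and nonempty, and $X\setminus D$ is irreducible of dimension $a$. Its closure is a component of $X$. Any other component lies in $D$ and has dimension at least $a$. Both equivalences follow. ∎

## 4. The dimension estimate

We bound the fibres of $Z\to\mathcal B$, and then the dimension of the set of $B$ with given ranks.

**Lemma 2.** Let $V_0,\dots,V_s$ be vector spaces, where $s\ge1$ and $\dim V_j\ge w$ for $j\ge1$. Fix an $r$-dimensional subspace $J\subset V_0$. Among all chains of linear maps $V_0\to\cdots\to V_s$, those whose composite kills $J$ have codimension at least
$$wr-\tfrac12\big(1-\tfrac1s\big)r^2 .$$
Equality holds if $s$ divides $r$ and $\dim V_j=w\ge r$ for all $j\ge1$.

*Proof.* Stratify by the dimensions $r=t_0\ge t_1\ge\dots\ge t_s=0$ of the successive images of $J$, and put $x_j=t_{j-1}-t_j$. Given the earlier maps, the $j$th map must have rank $t_j$ on a given subspace of dimension $t_{j-1}$. This condition has codimension $x_j(\dim V_j-t_j)$. So a nonempty stratum has codimension at least
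$$\sum_jx_j(w-t_j)=wr-\sum_{j<l}x_jx_l=wr-\frac{r^2}2+\frac12\sum_jx_j^2 .$$
By Cauchy–Schwarz, $\sum x_j^2\ge r^2/s$. For equality, take every $x_j=r/s$. ∎

For $\mathbf r=(r_1,\dots,r_n)$, let $\mathcal B_{\mathbf r}=\{B\in\mathcal B:\operatorname{rk}B_i=r_i\text{ for all }i\}$, and put $R=r_2+\dots+r_n$.

**Lemma 3.** $\ \dim\mathcal B_{\mathbf r}\le dR+\frac14R^2-\sum_{i\ge2}r_i^2$.

*Proof.* Write $k^R=\bigoplus_{i\ge2}k^{r_i}$. Let $F$ be the variety of pairs
$$k^d\xrightarrow{\,f=(f_i)\,}k^R\xrightarrow{\,g=(g_i)\,}k^d\qquad\text{with } gf=0 .$$
Let $F_t$ be the set of pairs with $\operatorname{im}f\subset K\subset\ker g$ for some $t$-dimensional subspace $K$. These sets cover $F$. Choosing first $K$, then $f\colon k^d\to K$ and $g\colon k^R/K\to k^d$, shows that $F_t$ is irreducible and
$$\dim F_t\le t(R-t)+dR\le\tfrac14R^2+dR. \tag{4}$$

Define $\psi\colon F\to\mathcal B$ by
$$B_i=\frac{g_if_i}{\mu_i-\mu_1}\quad(i\ge2),\qquad B_1=-\sum_{i\ge2}B_i .$$
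A matrix of rank $r_i$ factors through $k^{r_i}$, and its factorizations form one free $\mathrm{GL}_{r_i}$-orbit. Also $\sum_{i\geq 2}(\mu_i-\mu_1)B_i=0$ on $\mathcal B$. So every fibre of $\psi$ over $\mathcal B_{\mathbf r}$ is nonempty of dimension $\sum_{i\ge2}r_i^2$. Now apply (4). ∎

**Proposition 4.** If $\delta\ge0$, then $\varepsilon(\mathbf d)\le-p-\delta/2$ for every $\mathbf d\in\mathbf R$.

*Proof.* By (1), $n\le5$. Fix $\mathbf r\ne0$ with $\mathcal B_{\mathbf r}\neq\varnothing$, and let $Z_{\mathbf r}$ be the part of $Z$ over $\mathcal B_{\mathbf r}$. Number the arms so that $r_1\ge\dots\ge r_n$, and put $\rho=r_2$. Since $\sum B_i=0$, we have $\rho\ge1$.

*The base.* At least $5-n$ of the numbers $r_2,\dots,r_n$ equal $\rho$. This is clear for $n=4,5$. For $n=3$ it holds because the $B_i$ are nonzero multiples of one another. Split $5-n$ such numbers into two halves each. We obtain four numbers with sum $R$, so Cauchy–Schwarz gives
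$$\sum_{i\ge2}r_i^2-\frac{5-n}2\rho^2\ge\frac{R^2}4 .$$
By Lemma 3,
$$\dim\mathcal B_{\mathbf r}\le dR+\frac{5-n}2\rho^2. \tag{5}$$

*The fibre.* Fix $B\in\mathcal B_{\mathbf r}$. Apply Lemma 2 on each arm, with $s=m_i-1$. For $i\ge2$ take $J=\operatorname{im}B_i$. For $i=1$ take a $\rho$-dimensional subspace of $\operatorname{im}B_1$. All these subspaces have dimension at most $\rho$, so the fibre of $Z$ over $B$ has codimension in $Y$ at least
$$w_1\rho+\sum_{i\ge2}w_ir_i-\frac{\rho^2}2\sum_iv_i .$$
Since $w_i\le d$, we also have
$$w_1\rho+\sum_{i\ge2}w_ir_i\ \ge\ d(\rho+R)-\rho\sum_i(d-w_i)=dR+p\rho. \tag{6}$$

Combining these bounds with (1) gives
$$\dim Z_{\mathbf r}-\dim Y\le-p\rho+\frac{\rho^2}{2}\sum_i v_i+\big(\dim\mathcal B_{\mathbf r}-dR\big).$$
The Cauchy–Schwarz inequality above says that $\frac14R^2-\sum_{i\ge2}r_i^2\le-\frac{5-n}2\rho^2$. So Lemma 3 gives the following sharper form of (5):
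$$\dim\mathcal B_{\mathbf r}-dR\le-\frac{5-n}2\rho^2 .$$
Therefore
$$\dim Z_{\mathbf r}-\dim Y\le-p\rho-\frac\delta2\rho^2\le-p-\frac\delta2 .\qquad∎$$

The next lemma is needed only for the exceptional type in Theorem A(3).

**Lemma 5.** For type $(2,2,2,2,2)$ and sincere $\mathbf d\in\mathbf R$, we have $\varepsilon(\mathbf d)<0$.

*Proof.* Keep the notation above and suppose that $\dim Z_{\mathbf r}\ge\dim Y$. All $v_i$ vanish. Apply Lemma 2 with $J=\operatorname{im}B_i$ on every arm. Together with (6), Lemma 3 and Cauchy–Schwarz, this gives
$$dR+w_1(r_1-\rho)\le\sum_iw_ir_i\le\dim\mathcal B_{\mathbf r}\le dR+\tfrac14R^2-\sum_{i\ge2}r_i^2\le dR .$$
So equality holds throughout. Since $w_1>0$, all five ranks equal $\rho$. Moreover $4d\rho=\dim\mathcal B_{\mathbf r}\le3d^2$, so $\rho<d$.

By (4), equality in Lemma 3 forces $\psi^{-1}(\mathcal B_{\mathbf r})$ to contain a dense subset of $F_{2\rho}$. Hence $\operatorname{rk}B_1\le\rho$ on all of $F_{2\rho}$. But $F_{2\rho}$ contains every pair of the form
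$$f=(f',f',f'',f''),\qquad g=(g',-g',g'',-g'').$$
For such a pair, $B_1=c'g'f'+c''g''f''$ with constants $c',c''\neq0$, because the $\mu_i$ are distinct. This matrix can have rank $\min(2\rho,d)>\rho$, a contradiction. ∎

## 5. Sharpness

**Proposition 6.** If $\delta=0$, there is $\mathbf d\in\mathbf R$ with $\varepsilon(\mathbf d)\ge0$, and it can be chosen sincere when $n\le4$. If $\delta<0$, there is $\mathbf d\in\mathbf R'$ with $\varepsilon(\mathbf d)>0$.

*Proof.* Assume $\delta\le0$, and number the arms so that $v_1\ge\dots\ge v_n$. Let $r>0$ be divisible by every $2(m_i-1)$. Take
$$\mathbf d=r\mathbf f_1+r\mathbf f_2\quad(n=3,4),\qquad \mathbf d=2r\mathbf f_n\quad(n\ge5).$$
Then $d=2r$, and $\mathbf d$ is sincere for $n\le4$. Let $\mathcal C\subset\mathcal B$ be defined by $\operatorname{rk}B_i\le r_i$, with the bounds in the following table.

| $n$ | $(w_i)$ | $(r_i)$ | $\dim\mathcal C$ is at least | $\eta$ |
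|---|---|---|---|---|
| $3$ | $(r,r,2r)$ | $(r,r,r)$ | $3r^2$ | $\frac12(v_1+v_2+v_3-2)$ |
| $4$ | $(r,r,2r,2r)$ | $(r,r,\frac r2,\frac r2)$ | $\frac72r^2$ | $\frac12(v_1+v_2-1)+\frac18(v_3+v_4)$ |
| $\ge5$ | $(2r,\dots,2r,0)$ | $(r,\dots,r,2r)$ | $(3n-7)r^2$ | $n-5+\frac12\sum_{i<n}v_i$ |

To check the fourth column, recall that the $d\times d$ matrices of rank at most $t$ form an irreducible variety of dimension $t(2d-t)$.

* For $n=3$, choose $B_3$ of rank at most $r$. The other two matrices are multiples of it.
* For $n=4$, choose $B_3,B_4$ of rank at most $r/2$. The other two are linear combinations of them.
* For $n\ge5$, choose $B_1,\dots,B_{n-1}$ of rank at most $r$, subject to the $4r^2$ homogeneous equations $\sum_{i<n}(\mu_i-\mu_n)B_i=0$. They determine $B_n$.

Fix $0\ne B\in\mathcal C$. On an arm with $w_i=0$, the condition $C_iB_i=0$ is automatic. On any other arm, choose an $r_i$-dimensional subspace $J\supset\operatorname{im}B_i$. The equality case of Lemma 2 shows that the condition has codimension at most $w_ir_i-\frac12v_ir_i^2$. Subtracting these codimensions from $\dim\mathcal C$ gives
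$$\varepsilon(\mathbf d)\ge\eta r^2,$$
with $\eta$ as in the table.

We claim that $\eta\ge0$, and that $\eta=0$ implies $\delta=0$.

* For $n=3$, we have $\eta=-\delta/2$.
* For $n=4$, (1) gives $\sum v_i\ge1$. So at least two $v_i$ are nonzero, and $v_1,v_2\ge\frac12$. Hence $\eta\ge0$, with equality only for $(v_i)=(\frac12,\frac12,0,0)$.
* For $n\ge5$, clearly $\eta\ge0$, with equality only if $n=5$ and all $v_i=0$.

This proves the claim and the first assertion.

Now let $\delta<0$, so that $\eta>0$. Replace $\mathbf d$ by $\mathbf d+\mathbf h\in\mathbf R'$, and pad each $B_i$ with a zero row and column. Each codimension bound above increases by $r_i$. On the arm that had $w_n=0$, if there is one, it suffices to impose the $2r+1$ equations $M_{nm_n}=0$. Therefore $\varepsilon(\mathbf d+\mathbf h)\ge\eta r^2-O(r)$, which is positive for large $r$. ∎

## 6. Reducedness and normality

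In this section, "smooth point" means a smooth point of the module *scheme*. Let $G=\prod_x\mathrm{GL}_{d_x}$ act on $\mathcal X(\mathbf d)$ by change of basis.

Given a decomposition $\mathbf d=\mathbf d'+\mathbf d''$, consider the pairs $(P,Q)$ of smooth points of $\mathcal X(\mathbf d')$ and $\mathcal X(\mathbf d'')$ with $\operatorname{Ext}^1(P,Q)=0$. By (T1), they form a smooth open subscheme of the product. For each irreducible component $U$ of this subscheme, put
$$\Sigma_U=G\cdot\{P\oplus Q:(P,Q)\in U\}.$$
This is an irreducible subset of $X(\mathbf d)$.

**Lemma 7.** Each $\Sigma_U$ contains a smooth point of $\mathcal X(\mathbf d)$.

*Proof.* Over the dense open subset of $U$ where $\dim Z^1(Q,P)$ is minimal, the spaces $Z^1(Q,P)$ form a vector bundle $\mathcal E$. Its total space is smooth and irreducible. Consider
$$\Phi\colon G\times\mathcal E\to\mathcal X(\mathbf d),\qquad(g,P,Q,E)\mapsto g\cdot\begin{pmatrix}P&E\\0&Q\end{pmatrix}.$$
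Take a point $(1,P,Q,0)$, with image $M=P\oplus Q$. By (T2),
$$T_M\mathcal X(\mathbf d)=\begin{pmatrix}Z^1(P,P)&Z^1(Q,P)\\Z^1(P,Q)&Z^1(Q,Q)\end{pmatrix}.$$
The image of $d\Phi$ at this point contains all four blocks:

* the diagonal blocks come from the zero section of $\mathcal E$;
* the upper right block comes from the fibre of $\mathcal E$;
* the lower left block consists of coboundaries, since $\operatorname{Ext}^1(P,Q)=0$, and so it comes from $G$.

For a morphism from a smooth irreducible variety, the rank of the differential at any point is at most the dimension of the image. So the local dimension of $\mathcal X(\mathbf d)$ at $M$ is at least $\dim T_M\mathcal X(\mathbf d)$. Hence $M$ is a smooth point. ∎

**Proof of Theorem B.** Write $\mathcal X=\mathcal X(\mathbf d)$, $X=X(\mathbf d)$ and $a=a(\mathbf d)$. By (R2) and (T2), $X$ is covered by the finitely many sets $\Sigma_U$ for which $\mathbf d'=0$ or $d'_\alpha>d'_\omega$. Each component of $X$ is therefore the closure of one of them. By Lemma 7, $\mathcal X$ is generically reduced.

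If $\dim X=a$, then the scheme $\mathcal X$ is a complete intersection, hence Cohen–Macaulay. Being generically reduced, it is reduced. So $X=\mathcal X$ is a complete intersection. Conversely, a complete intersection is equidimensional, and $X$ has a component of dimension $a$ by Lemma 1.

Suppose that $X$ is irreducible. Then $\dim X=a$ by Lemma 1, so $X=\mathcal X$ is Cohen–Macaulay. Consider a set $\Sigma_U$ of our covering. If $\mathbf d'=0$, it consists of smooth points. If $d'_\alpha>d'_\omega$, then $T$ is not surjective on the summand $P$, so $\det T$ vanishes on $\Sigma_U$. By Lemma 1, $\overline{\Sigma_U}$ then has codimension at least $1$ in $X$. By Lemma 7, the singular points of $X$ in $\overline{\Sigma_U}$ form a proper closed subset of this irreducible set. Thus the singular locus of $X$ has codimension at least $2$, and $X$ is normal by Serre's criterion.

Finally, $X$ is connected, since $X\to Y$ has linear fibres and a zero section. So if $X$ is normal, it is irreducible. ∎

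## 7. Proof of Theorem A

By Theorem B and Lemma 1, for every $\mathbf d\in\mathbf R$,
$$X(\mathbf d)\text{ is a complete intersection}\iff\varepsilon(\mathbf d)\le0,\qquad X(\mathbf d)\text{ is normal}\iff\varepsilon(\mathbf d)<0 .$$

**If $\delta>0$,** Proposition 4 and (2) give $\varepsilon<0$ on $\mathbf R$.

**If $\delta=0$,** they give $\varepsilon\le0$ on $\mathbf R$ and $\varepsilon<0$ on $\mathbf R'$. Proposition 6 gives a vector in $\mathbf R$ with $\varepsilon=0$, which is sincere if $n\le4$. If $n\ge5$, the type is $(2,2,2,2,2)$ by (1), and Lemma 5 gives $\varepsilon<0$ for all sincere vectors in $\mathbf R$.

**If $\delta<0$,** Proposition 6 gives a vector in $\mathbf R'$, necessarily sincere, with $\varepsilon>0$.

These three cases prove all four statements. ∎
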